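# A short proof of two theorems on quasi-finite complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cencelj, Dydak, Smrekar, Vavpetič and Virk proved that a countable quasi-finite CW complex with finitely many nonzero Postnikov invariants is acyclic if its fundamental group is locally finite, and is contractible or extensionally equivalent to the circle if its fundamental group is nilpotent. We give a short proof of both theorems. It uses no cohomological dimension theory, no localization or completion of spaces, and no property of quasi-finite complexes beyond their definition. Its one deep input is Miller's theorem for finite groups, on which the original proof also depends.

## 1. Introduction

Write $X\tau K$ if every map to $K$ from a closed subset of $X$ extends over $X$. A countable CW complex $K$ is **quasi-finite** (Karasev [7]) if every finite subcomplex $M$ lies in a finite subcomplex $e(M)$ with the following property: whenever $X$ is separable metric and $X\tau K$, every map from a closed subset of $X$ to $M$ extends to a map $X\to e(M)$.

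**Theorem** ([2, Theorems 0.1 and 0.2]). *Let $K$ be a connected countable quasi-finite CW complex with finitely many nonzero Postnikov invariants.*

**(A)** *If $\pi_1K$ is locally finite, then $K$ is acyclic.*

**(B)** *If $\pi_1K$ is nilpotent and $K$ is not contractible, then $K$ is extensionally equivalent to $S^1$. That is, $X\tau K\iff X\tau S^1$ for every separable metric space $X$.*

The body of [2] allows a weaker Postnikov hypothesis, namely that some connected cover of $K$ is an infinite loop space. Section 7 proves that version as well.

### Previous work

Dydak and Walsh [5] brought Miller's theorem [12] into dimension theory. Levin [8, 9] developed their method, and his results imply that $K(G,n)$ is not quasi-finite for $G\neq0$ and $n\ge2$. The Theorem is due to Cencelj, Dydak, Smrekar, Vavpetič and Virk [2], and I know of no other proof.

### What is new

Only the proof is new. The main change is Lemma 1, a one-paragraph argument about degrees of circle maps, which removes all cohomological dimension theory from (B). The table compares the two proofs, using the numbering of the arXiv version of [2].

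| Step | In [2] | Here |
|---|---|---|
| Comparing $K$ with $S^1$ | "Ljubljana complexes", Bockstein's first theorem, the implication $X\tau K\Rightarrow X\tau K(H_1K,1)$, extension theory of fibrations (§4, Appendix A) | Degrees of circle maps (Lemma 1) |
| Contractibility of mapping spaces | Theorems of Zabrodsky [14] and McGibbon [11], Sullivan completion, nilpotent localization (§2, Appendix A) | A few fibrations, starting from finite groups (Lemma 2) |
| Detecting a homology class | Levin's detection lemma, localization, and quasi-finiteness of suspensions from [3] (§3, Appendix B) | The mapping cone of $p^r$ times the identity (Lemma 4) |

We keep from [2] the strategy of testing $K$, one prime at a time, against finite complexes with finite homotopy groups. Lemmas 2 and 4 correspond to statements in [2, §§2–3]. Lemma 3 is the construction of [5, 8] in its absolute form; compare Dydak [4, 8.11]. Using the absolute form lets us dispense with pairs and truncated cohomology theories. All the lemmas are proved in full.

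### Conventions

Homology is integral unless stated otherwise, and $\operatorname{Tor}A$ is the torsion subgroup of an abelian group $A$. A compactum is a compact metric space. A map is *essential* if it is not null-homotopic. Mapping spaces carry the compactly generated topology.

We use the following classical facts about a CW complex $Z$ (see [6, 10]).

* A map to $Z$ from a closed subset of a metric space $X$ extends over a neighbourhood. Whether it extends over $X$ depends only on its homotopy class. In particular, $X\tau Z$ depends only on the homotopy type of $Z$.
* *Continuity.* For an inverse sequence of compacta $Y_n$, the natural map $\varinjlim\,[Y_n,Z]\to[\varprojlim Y_n,Z]$ is bijective.
* For separable metric $X$, the condition $X\tau S^1$ is equivalent to $\dim X\le1$, and it implies $X\tau Z$ whenever $Z$ is connected.

## 2. Degrees of circle maps

For a prime $p$, consider the following condition on an abelian group $A$:
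$$A=pA+\operatorname{Tor}A.\tag{$*_p$}$$
It holds for torsion groups and for divisible groups. If it holds for $A$, then it holds for every quotient of $A$ and for every tensor product $A\otimes A'$.

**Lemma 1.** *Let $K$ be connected and quasi-finite. If some separable metric space $X$ satisfies $X\tau K$ but not $X\tau S^1$, then $H_1K$ satisfies $(*_p)$ for some prime $p$.*

*Proof.* Choose a closed set $B\subset X$ and a map $f:B\to S^1\subset\mathbb C$ that does not extend over $X$. The integers $d$ for which the pointwise power $f^d$ extends form a proper subgroup of $\mathbb Z$. Choose a prime $p$ that divides all of them.

Represent a given class in $H_1K$ by a loop $\gamma:S^1\to M$ in a finite subcomplex $M$, and put $N=e(M)$. Then $\gamma f$ extends to a map $X\to N$. So for every $\varphi:N\to S^1$, the map $\varphi\gamma f$ extends over $X$. It is homotopic to $f^{\deg(\varphi\gamma)}$, and hence $p$ divides $\deg(\varphi\gamma)$. Every homomorphism $H_1N\to\mathbb Z$ is induced by some $\varphi$, so each one sends $[\gamma]$ into $p\mathbb Z$. Since $H_1N$ is finitely generated, $[\gamma]\in pH_1N+\operatorname{Tor}H_1N$. The given class therefore lies in $pH_1K+\operatorname{Tor}H_1K$. ∎

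## 3. Negligible spaces

Fix a prime $p$. A **$p$-target** is a simply connected finite CW complex whose homotopy groups are all finite $p$-groups. A connected space $Y$ of CW homotopy type is **$p$-negligible** if $\operatorname{Map}_*(Y,L)$ is weakly contractible for every $p$-target $L$. Equivalently, the inclusion of constant maps $L\to\operatorname{Map}(Y,L)$ is a weak equivalence.

We use four rules.

**(N1)** *If $G$ is finite, then $BG=K(G,1)$ is $p$-negligible.* This follows from Miller's theorem [12]: $\operatorname{Map}_*(BG,L)$ is weakly contractible for every finite group $G$ and every finite complex $L$.

**(N2)** *In a fibration $F\to E\to B$ of connected spaces with $p$-negligible fibre, $E$ is $p$-negligible if and only if $B$ is.* Indeed, $\operatorname{Map}(B,L)\to\operatorname{Map}(E,L)$ is a weak equivalence. This is the elementary Zabrodsky lemma [12, Proposition 9.5], which follows by induction over the skeleta of $B$.

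**(N3)** *If $Y\to Y'$ is an isomorphism on mod $p$ homology, then $Y$ is $p$-negligible if and only if $Y'$ is.* This is obstruction theory, since the groups $H^*(Y',Y;\pi_iL)$ all vanish.

**(N4)** *The union of an increasing sequence of $p$-negligible subcomplexes is $p$-negligible.* Its pointed mapping space is the limit of a tower of fibrations of weakly contractible spaces.

**Lemma 2.** *Let $K$ be a connected countable CW complex with finitely many nonzero Postnikov invariants. Suppose that $G=\pi_1K$ is locally finite, or that $G$ is nilpotent and $H_1K$ satisfies $(*_p)$. Then $K$ is $p$-negligible.*

*Proof.* All groups below are countable, and "negligible" means $p$-negligible.

(a) By (N1) and (N4), the classifying space of a locally finite group is negligible.

(b) *If an abelian group $A$ satisfies $(*_p)$, then $BA$ is negligible.* The group $\operatorname{Tor}A$ is locally finite. The quotient $F=A/\operatorname{Tor}A$ is torsion-free and $p$-divisible, so $H_i(BF;\mathbb F_p)=\Lambda^i(F/pF)=0$ for $i>0$. Apply (a), (N3) and (N2).

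(c) *$BG$ is negligible.* The locally finite case is (a). In the nilpotent case, iterated commutators exhibit each factor of the lower central series as a quotient of a tensor power of $G_{\rm ab}=H_1K$. Each factor therefore satisfies $(*_p)$. Apply (b) and (N2).

(d) *$K(A,i)$ is negligible for every abelian group $A$ and every $i\ge2$.* Embed $A$ in a countable divisible group $D$. Both $D$ and $D/A$ satisfy $(*_p)$. Apply (b) and (N2) to the fibrations
$$BD\to B(D/A)\to K(A,2),\qquad K(A,i)\to *\to K(A,i+1).$$

(e) By (c), (d) and (N2), every Postnikov section $P_nK$ is negligible. Let $K\langle n\rangle$ be the fibre of $K\to P_nK$. Its Postnikov invariants are pulled back from those of $K$, so for large $n$ they all vanish. Then $K\langle n\rangle$ is weakly equivalent to $\prod_{i>n}K(\pi_iK,i)$, and hence to the union of the finite subproducts. It is negligible by (d), (N2) and (N4). By (N2), so is $K$. ∎

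## 4. A compactum

**Lemma 3.** *Let $K$ be a countable $p$-negligible CW complex, and let $f:P\to L$ be an essential map from a finite CW complex to a $p$-target. Then there are a compactum $X$ with $X\tau K$ and a map $u:X\to P$ such that $fu$ is essential.*

*Proof.* The statement is homotopy invariant, so we may take $P$ and $K$ to be simplicial complexes, finite and countable respectively.

A *problem* on $P$ is a map $g:B\to K$ with $B$ closed in $P$. A map $v:Y\to P$ from a compactum *solves* $g$ if $gv:v^{-1}(B)\to K$ extends over $Y$. In that case every composite $Y'\to Y\to P$ also solves $g$.

Call a problem *simplicial* if it is a simplicial map defined on a subcomplex of an iterated barycentric subdivision of $P$. There are only countably many of these. By neighbourhood extension and simplicial approximation:

> (†) Every problem $B\to K$ is homotopic to the restriction of a simplicial problem $U\to K$ with $B\subset\operatorname{int}U$.

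**Step 1.** *Any one problem is solved by a map $v:P'\to P$ such that $P'$ is a finite simplicial complex and $fv$ is essential.*

By (†), after subdividing $P$ we may assume that the problem is $g|_B$, where $g:U\to K$ is simplicial and $B\subset\operatorname{int}U$. Let $V$ be the closure of $P\setminus U$. It is a subcomplex disjoint from $B$. Put
$$E=\operatorname{graph}(g)\cup(V\times K)\subset P\times K,$$
and let $\pi:E\to P$ be the projection. Order the vertices of $K$ and $P$ so that $g$ is monotone. Then $E$ is a subcomplex of the product triangulation. The projection $E\to K$ agrees with $g\pi$ on $\pi^{-1}(B)$, so the restriction of $\pi$ to any finite subcomplex solves the problem. It remains to find a finite subcomplex on which $f\pi$ is essential.

First, $f\pi$ is essential on $E$. Suppose that $H:E\times I\to L$ is a null-homotopy of it. The restriction of $H$ to $V\times K\times I$ is adjoint to a map of pairs
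$$(V\times I,\ V\times\partial I)\to(\operatorname{Map}(K,L),\ L).$$
Since $K$ is $p$-negligible, this map can be deformed into $L$ relative to $V\times\partial I$. By homotopy extension, we may therefore change $H$, keeping its ends fixed, so that it is independent of the $K$-coordinate on $V\times K\times I$. Over $P\setminus V$ the fibres of $\pi$ are points, so $H$ now factors through $P\times I$. The induced map is continuous because $\pi$ has sections over the closed sets $U$ and $V$. It is a null-homotopy of $f$, a contradiction.

Now exhaust $E$ by finite subcomplexes $E_1\subset E_2\subset\cdots$. Let $S_n$ be the set of homotopies from $f\pi|_{E_n}$ to the constant map at the base point, taken up to homotopy relative to the ends. This set is finite, because $E_n$ is finite and $L$ has finite homotopy groups. If every $S_n$ were nonempty, then $\varprojlim S_n$ would be nonempty. By homotopy extension we could represent an element of this limit by null-homotopies each extending the previous one. Their union would be a null-homotopy of $f\pi$. So some $S_n$ is empty, and we take $P'=E_n$.

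**Step 2.** *Iteration.*

Enumerate the pairs of nonnegative integers as $(i_n,j_n)$, $n\ge0$, with $i_n\le n$. Construct finite simplicial complexes
$$P=P_0\leftarrow P_1\leftarrow P_2\leftarrow\cdots$$
as follows. Once $P_n$ is defined, list its simplicial problems in a sequence. Then pull the $j_n$-th simplicial problem on $P_{i_n}$ back to $P_n$. Use Step 1 to solve it by a map $P_{n+1}\to P_n$ whose composite to $L$ is essential.

Let $X=\varprojlim P_n$, with projections $u_n$, and put $u=u_0$. By continuity, $fu$ is essential. Each $u_n$ solves all simplicial problems on $P_n$, and so by (†) it solves all problems on $P_n$.

Finally, let $h:B\to K$ be a map with $B$ closed in $X$. Since $B=\varprojlim u_n(B)$, continuity gives $h\simeq gu_n|_B$ for some $n$ and some $g:u_n(B)\to K$. As $u_n$ solves $g$, the map $h$ extends over $X$. Thus $X\tau K$. ∎

## 5. Homology

**Lemma 4.** *If a countable complex $K$ is quasi-finite and $p$-negligible, then every element of $\widetilde H_*K$ has finite order prime to $p$.*

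*Proof.* A given element comes from a class $\alpha\in\widetilde H_*M$ for some finite subcomplex $M$. Let $N$ be a connected finite subcomplex containing $e(M)$. We regard $\Sigma N$ as $N\times[-1,1]$ with each end collapsed to a point.

**Claim.** *If $X$ is a compactum with $X\tau K$, then every map $u:X\to\Sigma M$ is null-homotopic in $\Sigma N$.* (Compare [4, 2.1].)

Write $u(x)=[m(x),t(x)]$. The restriction of $m$ to the closed set $\{|t|\le\frac12\}$ extends to a map $\bar m:X\to N$, by quasi-finiteness. Put $\rho(t)=\max(-1,\min(2t,1))$. Stretching the suspension coordinate deforms $u$ to the map
$$x\mapsto[m(x),\rho(t(x))]=[\bar m(x),\rho(t(x))].$$
This map factors through the quotient map $N\times[-1,1]\to\Sigma N$, which is null-homotopic. The Claim follows.

For $r\ge1$, let $L$ be the mapping cone of a cellular map $\Sigma N\to\Sigma N$ representing $p^r$ times the identity. It is a simply connected finite complex, and there is a long exact sequence
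$$\cdots\to\widetilde H_i(\Sigma N)\xrightarrow{\ p^r\ }\widetilde H_i(\Sigma N)\to\widetilde H_i(L)\to\widetilde H_{i-1}(\Sigma N)\xrightarrow{\ p^r\ }\cdots.$$
So the reduced homology groups of $L$ are finite $p$-groups. By Serre's form of the Hurewicz theorem [13], so are its homotopy groups. Thus $L$ is a $p$-target.

The inclusion $f:\Sigma M\subset\Sigma N\subset L$ is null-homotopic, since otherwise Lemma 3 would contradict the Claim. By the exact sequence, the image of $\alpha$ in $\widetilde H_*N$ is divisible by $p^r$. This holds for every $r$, and $\widetilde H_*N$ is finitely generated. Hence that image has finite order prime to $p$, and so does the image of $\alpha$ in $\widetilde H_*K$. ∎

## 6. Proof of the Theorem

By Lemma 4, a quasi-finite complex that is $p$-negligible for every prime $p$ is acyclic.

**(A)** By Lemma 2, $K$ is $p$-negligible for every $p$. Hence $K$ is acyclic.

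**(B)** Since $K$ is connected, $X\tau S^1$ implies $X\tau K$. Suppose that the converse fails for some separable metric space $X$.

By Lemma 1, $H_1K$ satisfies $(*_p)$ for some prime $p$. By Lemmas 2 and 4, $H_1K$ is a torsion group. It therefore satisfies $(*_q)$ for *every* prime $q$. By Lemma 2, $K$ is $q$-negligible for every $q$, so $K$ is acyclic.

The group $\pi_1K$ is now both perfect and nilpotent, so it is trivial. A simply connected acyclic CW complex is contractible, contrary to the hypothesis. ∎

**Remark.** In [2] the equivalence with $S^1$ is proved over compacta, whereas the argument above gives it directly over separable metric spaces. Equivalence over paracompact spaces then follows exactly as in [2], from the general result that two quasi-finite complexes equivalent over compacta are equivalent over paracompact spaces [3, Theorem 0.4].

## 7. The weaker Postnikov hypothesis

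The Theorem remains true if we assume only that some connected cover $K\langle n\rangle$ is an infinite loop space. In [2] this is called having finitely many *unstable* Postnikov invariants. We may take $n\ge1$.

The Postnikov hypothesis was used only in part (e) of Lemma 2, to show that $K\langle n\rangle$ is $p$-negligible. So the following case of McGibbon's theorem [11] suffices. We derive it from the same four rules and the Barratt–Priddy–Quillen theorem [1]. Write $Q=\Omega^\infty\Sigma^\infty$, let $Q_0S^0$ be the base component of $QS^0$, and let $\mathfrak S_\infty$ be the union of the finite symmetric groups. That theorem provides a map $B\mathfrak S_\infty\to Q_0S^0$ inducing an isomorphism on homology.

**Lemma 5.** *A simply connected infinite loop space $Z$ with countable homotopy groups is $p$-negligible for every prime $p$.*

*Proof.* The group $\mathfrak S_\infty$ is locally finite, so $Q_0S^0$ is $p$-negligible by part (a) of Lemma 2 and (N3).

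Let $m\ge2$, and let $Y$ be the $m$-connected cover of $QS^m$. Then $\Omega^mY\simeq Q_0S^0$. Applying (N2) to $m$ successive path fibrations shows that $Y$ is $p$-negligible. The fibration $Y\to QS^m\to K(\mathbb Z,m)$ and part (d) of Lemma 2 then show that $QS^m$ is $p$-negligible.

Write $Z\simeq\Omega^\infty\mathbf E$, where $\mathbf E$ is a CW spectrum with countably many cells, all of dimension at least $2$. Order the cells so that the first $k$ form a subspectrum $\mathbf E_k$, with $\mathbf E_0=*$. Attaching the $k$-th cell, of dimension $m$, gives a fibration
$$\Omega^\infty\mathbf E_{k-1}\to\Omega^\infty\mathbf E_k\to QS^m.$$
By (N2) and induction, each $\Omega^\infty\mathbf E_k$ is $p$-negligible. The mapping telescope of these spaces is weakly equivalent to $Z$, and (N4) completes the proof. ∎
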